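\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\B}{\mathfrak B}
\newcommand{\w}{\mathbf w}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The ergodic measures of adic transformations]{The $\sigma$-finite ergodic measures of adic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all $\sigma$-finite ergodic tail-invariant measures on an arbitrary Bratteli diagram, with finite or countable alphabets. Fisher and Talet treated bounded alphabets and measures which are finite on some subdiagram; we remove both hypotheses.

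A measure which is positive and finite on an open set is the tower over a primitive, uniquely ergodic vertex subdiagram. Every other nonatomic measure becomes the tower over a dyadic odometer after a \emph{relabeling}, that is, a permutation of parallel edges in a gathered diagram. Two measures differ by a product of relabelings if and only if they agree on cylinder sets and have the same atom mass. Thus a primitive diagram with finite alphabets has at most one infinite nonatomic ergodic measure up to relabelings. Examples show that relabelings cannot be dispensed with, and that the measures themselves cannot be classified by countable structures.
\end{abstract}

\keywords{adic transformation, Bratteli diagram, infinite invariant measure, adic tower}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The odometer setting}
The triadic odometer on $\{0,1,2\}^\N$ preserves a single probability measure, but many infinite ones. The basic example is the Integer Cantor Set measure \cite{Fi,FT}. One puts coin-tossing measure on $\{0,2\}^\N$ and spreads it over the whole space by changing finitely many coordinates. The result is $\sigma$-finite and ergodic, and it is infinite on every nonempty open set.

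There is a simple way to make more examples from this one. Cut $\N$ into finite intervals, and on each interval permute the words in any manner. This defines a homeomorphism, which we call a \emph{relabeling}. It carries tail classes to tail classes and ergodic measures to ergodic measures. We shall see that nothing else is needed: \emph{every infinite, $\sigma$-finite, nonatomic ergodic measure for the triadic odometer is the image of the Integer Cantor Set measure under a product of two relabelings.}

\subsection{The general adic setting}
On a general Bratteli diagram, an invariant measure $\nu$ gives the same mass $\w^\nu(a)\in[0,\infty]$ to all cylinders which end at the vertex $a$. These numbers form an eigenvector sequence of eigenvalue one for the matrices of the diagram. We call $\nu$ \emph{locally infinite} if every open set has measure $0$ or $\infty$. For such a measure $\w^\nu$ records only the support, and linear algebra appears to say almost nothing. Our main theorem shows that, for a nonatomic ergodic measure, the information missing from $\w^\nu$ is exactly the choice of relabelings.

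\subsection{Outline of \cite{FT}}
Fisher and Talet, building on Bezuglyi, Kwiatkowski, Medynets and Solomyak \cite{BKMS10}, assume that the alphabets have bounded size. Their classification \cite[Theorem 5.3]{FT} has three parts.

\smallskip\noindent
$(1)$ A Frobenius decomposition splits the diagram into finitely many primitive streams. An ergodic measure which is positive and finite on an open set is the tower over a finite measure on one stream, which is eventually unique.

\smallskip\noindent
$(2)$ A tower has finite mass exactly when the eigenvector sequence $\w$ of its base is \emph{distinguished}. This means that the limit $\iota(\w)$ of its iterates under the ambient matrices is finite.

\smallskip\noindent
$(3)$ By means of a canonical cover, the analysis extends to those locally infinite measures which are positive and finite on some subdiagram, or on some subdiagram of a gathering.

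\smallskip
In \cite[Remark 5.5]{FT} they propose studying measures which are finite only on some closed set. Every nonzero $\sigma$-finite measure is positive and finite on a compact set, so this is the general problem.

\subsection{Brief summary of main results}
We work with any Bratteli diagram whose vertices have finitely many incoming edges. All ergodic measures are taken to be $\sigma$-finite.

\smallskip\noindent
\emph{(Measures finite on an open set, Theorem \ref{t:open}.)}
An ergodic measure which is not locally infinite is determined by $\w^\nu$. It is the tower over a primitive, uniquely ergodic vertex subdiagram with finite alphabets.

\smallskip\noindent
\emph{(Locally infinite measures, Theorem \ref{t:odometer}.)}
After one relabeling, every nonatomic locally infinite ergodic measure is the tower over a dyadic odometer in a gathering. In particular, the subdiagram hypothesis of \cite{FT} always holds after a relabeling, and one vertex per level is enough.

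\smallskip\noindent
\emph{(Classification, Theorem \ref{t:main}.)}
The sequence $\w^\nu$ and the mass of an atom are complete invariants of ergodic measures modulo relabelings. We determine which values they take.

\smallskip\noindent
\emph{(Sharpness, \S\ref{ss:examples}.)}
Whenever a diagram has a locally infinite ergodic measure, it has one which is positive and finite on no subdiagram of any gathering. So the list in \cite{FT} is never complete when such measures exist. In the same generality, the measures cannot be classified up to equality by countable structures. Finally, two relabelings always suffice in the classification, and one need not.

\subsection{Comparison with the literature}
For finite rank, ergodic measures which are positive and finite on a clopen set were represented as towers in \cite[Theorem 3.3]{BKMS13}. For unbounded alphabets, criteria for a tower to be finite are given in \cite{BKK15,ABKK}, and for countable alphabets in \cite{BJKRS}. Sufficient conditions for all ergodic probability measures to come from uniquely ergodic subdiagrams are given in \cite{BKK19}. Our Theorem \ref{t:open} needs no condition on the diagram; its proof is a short application of the ergodic method of Vershik and Kerov \cite{VK}. Eigenvector sequences with values in $[0,\infty]$ also occur in the theory of semifinite harmonic functions, see \cite{Sa}, and our admissible sets are special cases of the primitive coideals of that theory.

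The main new results concern locally infinite measures. Their abundance is classical \cite{Sch}. By Dye's theorem \cite{Dye}, any two nonatomic ones are orbit equivalent through a map defined almost everywhere. The stacking in Lemma \ref{l:step} is in the spirit of the usual proofs of that theorem. Del Junco and \c{S}ahin \cite{dJS} make Dye's map continuous on a $G_\delta$ set of full measure, assuming that some open set has finite positive measure. That assumption fails here, and we obtain a homeomorphism of the entire path space.

Theorem \ref{t:homog} may be viewed as a commutative counterpart of a theorem of Powers \cite{Po}: factor representations of a UHF algebra which generate isomorphic factors are quasi-equivalent after an automorphism. See also Bratteli \cite{Br}. Those automorphisms need not act on the path space.

\section{Invariant measures, towers and relabelings}

\subsection{Diagrams and measures}
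A \emph{Bratteli diagram} $\B$ has finite or countable vertex alphabets $\A_n$, $n\ge0$, with edges directed from $\A_n$ to $\A_{n+1}$. Adding a root if necessary, we take $\A_0=\{o\}$. Every other vertex has at least one, and only finitely many, incoming edges. We say that $a\in\A_n$ is at \emph{time} $n$.

Let $\E(a,b)$ be the finite set of paths from $a$ to $b$. Its cardinality $M(a,b)$ is an entry of a product of the matrices of $\B$. We write $a\le b$ if $M(a,b)>0$. Let $X_a$ be the Polish space of infinite edge paths starting at $a$, and put
\[
X^n=\coprod_{a\in\A_n}X_a,\qquad X=X_o .
\]
For a path $x$, we write $v_l(x)$ for its vertex at time $l$, and $\sigma_lx\in X^l$ for its part from time $l$ on. Juxtaposition denotes concatenation of paths, or of sets of paths. Thus the cylinders are the sets $uX_a$ with $u\in\E(o,a)$.

The countable group $\FC$ of \emph{finite coordinate changes} acts by permuting finitely many initial segments of a given length, preserving their final vertices. Its orbits are the tail classes. A Borel measure $\nu$ on $X$ is invariant iff, for each vertex $a$ and Borel set $D\subseteq X_a$, the number $\nu(uD)$ does not depend on $u\in\E(o,a)$. We denote this number by $\nu(D)$, so that $\nu$ is also a measure on every $X^n$. Put
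\[
\w^\nu(a)=\nu(X_a),\qquad H(\nu)=\{a:\ \w^\nu(a)>0\}.
\]
For $l$ later than the time of $a$, and with $0\cdot\infty=0$, we have
\begin{equation}\label{eq:eigen}
\w^\nu(a)=\sum_{b\in\A_l}M(a,b)\,\w^\nu(b).
\end{equation}

An \emph{ergodic measure} will mean a nonzero $\sigma$-finite invariant measure for which every invariant Borel set is null or conull. It is then ergodic on each $X^n$. Requiring $\sigma$-finiteness excludes only measures whose sole values are $0$ and $\infty$, since a set of positive finite measure has a conull orbit. An ergodic measure with an atom is $\alpha$ times counting measure on one tail class. We call $\alpha=\alpha(\nu)$ its \emph{atom mass}, and put $\alpha(\nu)=0$ if there are no atoms.

An open set is a countable disjoint union of cylinders. Hence $\nu$ is locally infinite iff $\w^\nu=\infty$ on $H(\nu)$.

\subsection{Subdiagrams and adic towers}
A measure $\mu$ on a Borel set $K\subseteq X$ is \emph{invariant} if $\mu(\gamma D)=\mu(D)$ whenever $\gamma\in\FC$ and $D,\gamma D\subseteq K$. We recall the standard tower construction, cf.\ \cite{BKMS13,FT}.

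\begin{lem}\label{l:tower}
A nonzero finite invariant measure $\mu$ on $K$ has a unique invariant extension carried by $\FC(K)$, called the \emph{tower} over $\mu$. It is $\sigma$-finite, and is ergodic iff $\mu$ is. An ergodic measure $\nu$ with $0<\nu(K)<\infty$ is the tower over $\nu|_K$.
\end{lem}
\begin{proof}
Partition $\FC(K)$ into Borel sets $D_i$ with $\gamma_iD_i\subseteq K$, where $\gamma_i\in\FC$. An invariant extension must be $D\mapsto\sum_i\mu(\gamma_i(D\cap D_i))$. Passing to common refinements shows that this does not depend on the choices, and hence that it is invariant. Invariant subsets of $K$ and of $\FC(K)$ correspond by saturation and restriction, and so do the null ones. The other statements follow.
\end{proof}

A \emph{subdiagram $S$ of a gathering} consists of times $0=m_0<m_1<\cdots$, sets $W_k\subseteq\A_{m_k}$, and sets $S_k$ of paths from $W_k$ to $W_{k+1}$. Its path space $X_S\subseteq X$ consists of the concatenations $s_0s_1\cdots$ with $s_k\in S_k$. We discard vertices and edges not used by $X_S$. If $m_k=k$ and $S_k$ contains all edges from $W_k$ to $W_{k+1}$, then $S$ is a \emph{vertex subdiagram} of $\B$.

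We say that $S$ is \emph{primitive} if for each $k$ there is $j>k$ such that every vertex of $W_k$ is joined in $S$ to every vertex of $W_j$. It is \emph{strictly ergodic} if it is primitive, the $W_k$ are finite, and $X_S$ has exactly one invariant probability measure $\mu_S$. Then $\mu_S$ is ergodic, and we write $\nu_S$ for its tower. By Lemma \ref{l:tower},
\begin{equation}\label{eq:recognize}
\nu\text{ ergodic and }0<\nu(X_S)<\infty\quad\Longrightarrow\quad \nu=\nu(X_S)\,\nu_S .
\end{equation}

For $a\in W_k$, let $\w^S(a)$ be the $\mu_S$-mass of a cylinder of $S$ ending at $a$. The set $\FC(X_S)$ is the increasing union over $k$ of the sets of paths which follow $S$ from time $m_k$ on. Therefore
\begin{equation}\label{eq:iota}
\w^{\nu_S}(c)=\iota(\w^S)(c):=\lim_{k\to\infty}\sum_{a\in W_k}M(c,a)\,\w^S(a).
\end{equation}
As in \cite{FT}, $\w^S$ is \emph{distinguished} if these limits are all finite. By \eqref{eq:eigen} it suffices to check this at $c=o$.

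We call $S$ an \emph{odometer} if each $W_k$ is a single vertex $a_k$ and $q_k=\#S_k\ge1$. Then $X_S=\prod_kS_k$. It is strictly ergodic, $\mu_S$ is the product of the uniform measures, and $\w^S(a_k)=(q_0\cdots q_{k-1})^{-1}$. It is \emph{dyadic} if every $q_k$ belongs to $\{2,4,8,\dots\}$.

\subsection{Relabelings}
\begin{defi}
Choose times $0=l_0<l_1<\cdots$, called \emph{cuts}. For each $k$, choose a permutation of the paths from time $l_k$ to time $l_{k+1}$ which preserves both endpoints. The homeomorphism of $X$ which applies all these permutations at once is a \emph{relabeling}.
\end{defi}

The relabelings with given cuts form a group. A relabeling is also a relabeling for every infinite subset of its cuts which contains $0$.

\begin{lem}\label{l:relabel}
Let $\Phi$ be a relabeling and $\nu$ an invariant measure. Then $\Phi_*\nu$ is invariant and has the same eigenvector sequence as $\nu$. If $\nu$ is ergodic, so is $\Phi_*\nu$, with the same atom mass.
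\end{lem}
\begin{proof}
Let $a$ be a vertex at a cut, $u\in\E(o,a)$ and $D\subseteq X_a$. Then $\Phi^{-1}(uD)=u'D'$, where $u'\in\E(o,a)$ and $D'\subseteq X_a$ does not depend on $u$. If $D=X_a$, then $D'=X_a$. This proves the first statement at the cuts. At other times, decompose according to the segment up to the next cut. The second statement holds because $\Phi$ permutes the tail classes.
\end{proof}

\subsection{A ratio theorem}
For Borel $D\subseteq X^n$, $l\ge n$ and $z\in X^l$, let
\[
N(D,z)=\#\{y\in D:\ \sigma_ly=z\}<\infty .
\]
For an invariant measure $\nu$ and Borel $Z\subseteq X^l$, summing over initial segments gives
\begin{equation}\label{eq:count}
\int_ZN(D,z)\,d\nu(z)=\nu\{y\in D:\ \sigma_ly\in Z\}.
\end{equation}

\begin{lem}\label{l:ratio}
Let $\nu$ be ergodic and let $D,G\subseteq X^n$ be Borel sets with $0<\nu(G)<\infty$. For almost every $y\in X^n$,
\[
\frac{N(D,\sigma_ly)}{N(G,\sigma_ly)}\longrightarrow\frac{\nu(D)}{\nu(G)}\in[0,\infty].
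\]
If $\nu$ is nonatomic, then also $N(G,\sigma_ly)\to\infty$ almost everywhere.
\end{lem}
\begin{proof}
Suppose first that $\nu(D)<\infty$, and normalize $\nu$ on $U=D\cup G$. By \eqref{eq:count}, the conditional probability of $D$ given $\sigma_ly$ is $N(D,\sigma_ly)/N(U,\sigma_ly)$. This reverse martingale converges almost everywhere and in $L^1$. Its limit is tail-invariant, so equals $\nu(D)/\nu(U)$. The same holds for $G$, which proves the formula almost everywhere on $U$. The set where the formula holds is tail-invariant, hence conull. If $\nu(D)=\infty$, use subsets of $D$ of large finite measure.

If $\nu$ is nonatomic, then for any $r$ we can split $G$ into $r$ sets of positive measure. Almost every tail class meets all of them, so $\liminf_lN(G,\sigma_ly)\ge r$.
\end{proof}

If $D$ is a cylinder ending at $c$, then $N(D,\sigma_lx)=M(c,v_l(x))$ for large $l$. So for ergodic $\nu$, almost every $x\in X$ is \emph{generic} in the following sense, where $\w=\w^\nu$ and $H=H(\nu)$:
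\begin{enumerate}
\item[(G1)] all vertices of $x$ lie in $H$, and each $c\in H$ satisfies $c\le v_l(x)$ for large $l$;
\item[(G2)] $M(c,v_l(x))\to\infty$ whenever $\w(c)=\infty$;
\item[(G3)] $M(c,v_l(x))/M(a,v_l(x))\to\w(c)/\w(a)$ whenever $0<\w(a)<\infty$.
\end{enumerate}

\begin{rem}
Suppose that $\B$ is ordered. Each tail class contains at most one maximal and one minimal path. By the last part of Lemma \ref{l:ratio}, these paths form a null set for every nonatomic ergodic measure. Off their tail classes, the orbits of the adic transformation are the tail classes. Thus the nonatomic ergodic measures for $\FC$ are those of the adic transformation, whatever the order.
\end{rem}

\section{Measures which are finite on an open set}

With unbounded alphabets there need be no decomposition into finitely many primitive streams. We build the primitive subdiagram from the measure instead.

\begin{theo}\label{t:open}
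Let $\nu$ be an ergodic measure which is not locally infinite. Then:
\begin{enumerate}
\item[(i)] no other ergodic measure has the eigenvector sequence $\w^\nu$;
\item[(ii)] $\nu=t\,\nu_S$ for some $t>0$ and some strictly ergodic vertex subdiagram $S$ of $\B$.
\end{enumerate}
\end{theo}
\begin{proof}
Write $\w=\w^\nu$ and choose $a\in\A_{l_0}$ with $0<\w(a)<\infty$. The set $G=\E(o,a)X_a$ has positive finite measure. The restriction of $\nu$ to $G$ is determined by its values on cylinders, so (i) follows from Lemma \ref{l:tower}.

For (ii), put $\ep_k=2^{-k-2}$ and $V_0=\{a\}$. We construct times $l_0<l_1<\cdots$ and finite sets $V_k\subseteq\A_{l_k}\cap H(\nu)$ of vertices $\ge a$. Note that $0<\w(c)\le\w(a)$ for $c\in V_k$. Given $V_k$, properties (G1) and (G3) let us choose $l_{k+1}$ large, and then a finite set $V_{k+1}$, such that
\[
\nu\{x\in G:\ v_{l_{k+1}}(x)\notin V_{k+1}\}<\ep_k\nu(G)
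\]
and
\begin{equation}\label{eq:rankone}
1-\ep_k\le\frac{M(c,b)\,\w(a)}{M(a,b)\,\w(c)}\le1+\ep_k
\qquad(c\in V_k,\ b\in V_{k+1}).
\end{equation}
Let $Y=\{x:\ v_{l_k}(x)\in V_k\text{ for all }k\}$. Then $\nu(G)/2\le\nu(Y)\le\nu(G)$. The vertices visited by paths in $Y$ span a vertex subdiagram $S$, which has finite alphabets and path space $Y$. By \eqref{eq:rankone}, every vertex of $V_k$ is joined to every vertex of $V_{k+1}$. Hence $S$ is primitive.

Let $\mu$ be an invariant probability measure on $Y$. For $c\in V_k$, write $\mu(c)$ for the mass of a cylinder of $S$ ending at $c$. Then $\mu(c)=\sum_{b\in V_{k+1}}M(c,b)\mu(b)$. By \eqref{eq:rankone} there is $\lambda_k>0$, independent of $c$, with
\[
(1-\ep_k)\lambda_k\w(c)\le\mu(c)\le(1+\ep_k)\lambda_k\w(c).
\]
Put $\theta_k=(1+\ep_k)/(1-\ep_k)$. The ratio of two such measures on the cylinders of length $l_k$ is within a factor $\theta_k$ of a constant. Both have mass one, so the ratio lies in $[\theta_k^{-2},\theta_k^2]$. The same bounds follow for shorter cylinders. Letting $k\to\infty$ shows that the two measures are equal. Since $\nu|_Y/\nu(Y)$ is one such measure, $S$ is strictly ergodic, and \eqref{eq:recognize} finishes the proof.
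\end{proof}

\section{Locally infinite measures and nested odometers}

\subsection{Admissible sets}
\begin{defi}
A nonempty set $H$ of vertices is \emph{admissible} if:
\begin{enumerate}
\item[(i)] $a\le b$ and $b\in H$ imply $a\in H$;
\item[(ii)] for each finite $Q\subseteq H$ and each $r$ there is $b\in H$ with $M(a,b)\ge r$ for all $a\in Q$.
\end{enumerate}
A statement holds for all \emph{sufficiently late} $b\in H$ if there is $c\in H$ such that it holds for all $b\in H$ with $b\ge c$.
\end{defi}

By (ii), any two vertices of $H$ have a common upper bound in $H$. So finitely many requirements of being sufficiently late can be met simultaneously.

\begin{lem}\label{l:admissible}
If $\nu$ is ergodic and locally infinite, then $H(\nu)$ is admissible. Conversely, let $H$ be admissible. Then there are vertices $o=a_0\le a_1\le\cdots$ in $H$ such that
\begin{equation}\label{eq:spine}
H=\{c:\ c\le a_k\text{ for some }k\},\qquad M(a_k,a_{k+1})\ge2k+4 .
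\end{equation}
If $S$ is an odometer on these vertices with $\#S_k\le k+2$, then $\nu_S$ is locally infinite and $H(\nu_S)=H$.
\end{lem}
\begin{proof}
The first statement follows from \eqref{eq:eigen}, (G1) and (G2). For the converse, enumerate $H$ as $c_0,c_1,\dots$, and obtain $a_{k+1}$ from (ii) with $Q=\{a_k,c_k\}$ and $r=2k+4$. If $c\le a_j$, then $M(c,a_k)\w^S(a_k)\ge2^{k-j}\w^S(a_j)$ for $k\ge j$. If $c\notin H$, then $M(c,a_k)=0$ for all $k$. Now apply \eqref{eq:iota}.
\end{proof}

\subsection{The inductive step}
In a compact set of paths, the set of allowed beginnings depends on the rest of the path. The next lemma removes this dependence at one time, at the cost of a small proportion of the mass.

We sort paths by their set of allowed beginnings. By the ratio theorem, the different sorts occur in nearly fixed proportions among the paths with a given distant future. We can therefore rearrange a middle segment so that its first part announces the sort, and its second part carries no information about the sort. Local infiniteness gives enough room to route all the rearranged paths through a single vertex.

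We shall use the following fact. A compact set of finite nonatomic measure has compact subsets of every smaller measure. To see this, embed it in $\R$ and intersect it with closed half-lines.

\begin{lem}\label{l:step}
Let $\nu$ be a nonatomic, locally infinite ergodic measure, and let $H=H(\nu)$. Let $a\in\A_m$, let $F\subseteq X_a$ be compact with $0<\nu(F)<\infty$, and let $n>m$ and $0<\ep<1$.

Choose, in this order, a sufficiently large integer $q$, a sufficiently late vertex $a'\in H$, and a sufficiently large time $n'$. Then the time $m'$ of $a'$ satisfies $n<m'<n'$, and there exist
\begin{itemize}
\item a finitely supported permutation $\pi$ of the paths from time $n$ to time $n'$, preserving both endpoints,
\item a set $L\subseteq\E(a,a')$ with $\#L=q$, and
\item a compact set $F'\subseteq X_{a'}$,
\end{itemize}
such that
\begin{equation}\label{eq:step}
LF'\subseteq\pi(F),\qquad q\,\nu(F')=(1-\ep)\,\nu(F).
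\end{equation}
Here $\pi$ acts on an infinite path through its segment from time $n$ to time $n'$.

If $\nu$ is instead atomic and locally infinite, and $F$ is a single atom, the same holds with $q=1$ and $\ep=0$.
\end{lem}
\begin{proof}
Put $f=\nu(F)$ and $\delta=\ep/2$.

\smallskip\noindent
\emph{Step 1: sorting.} For $y\in X^n$, let $\tau(y)$ be the set of paths $u$ from $a$ to time $n$ with $uy\in F$. Since $F$ is compact, it has finitely many initial segments of each length, so $\tau(y)$ takes finitely many values. Put
\[
G_\tau=\{y:\ \tau(y)=\tau\},\qquad g_\tau=\nu(G_\tau).
\]
From now on $\tau$ ranges over the nonempty values with $g_\tau>0$. All paths in $\tau$ end at one vertex $a_\tau\in H\cap\A_n$. The disjoint Borel sets $\tau G_\tau\subseteq F$ cover $F$ up to a null set, so
\[
f=\sum_\tau\#\tau\cdot g_\tau .
\]

\smallskip\noindent
\emph{Step 2: the set $L$.} Let $h_\tau=\lceil qg_\tau/f\rceil$. For all large $q$ we have
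\begin{equation}\label{eq:h}
h_\tau\le(1+\delta)\,qg_\tau/f\qquad\text{for every }\tau .
\end{equation}
By admissibility, all sufficiently late $a'\in H$ satisfy $m'>n$ and $M(a_\tau,a')\ge\sum_\rho h_\rho$ for every $\tau$. We can then choose pairwise disjoint sets $T_\tau\subseteq\E(a_\tau,a')$ with $\#T_\tau=h_\tau$. The set $\bigcup_\tau\tau T_\tau\subseteq\E(a,a')$ has $\sum_\tau\#\tau\cdot h_\tau\ge q$ elements. Let $L$ consist of any $q$ of them.

\smallskip\noindent
\emph{Step 3: good futures.} Let $l>m'$ and $z\in X^l$. Let $P_\tau(z)$ be the set of paths $p$ from time $n$ to time $l$ with $pz\in G_\tau$. These sets are pairwise disjoint, and $\#P_\tau(z)=N(G_\tau,z)$. Put
\[
N(z)=\sum_\tau\#\tau\cdot\#P_\tau(z),\qquad
j(z)=\min_\tau\bigl\lfloor\#P_\tau(z)/h_\tau\bigr\rfloor .
\]
Call $z$ \emph{good} if $N(z)>0$ and
\begin{equation}\label{eq:good}
(1-\delta)N(z)/q\ \le\ j(z)\ \le\ M(a',v_l(z)).
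\end{equation}
By Lemma \ref{l:ratio}, for almost every $y\in X^n$ and $z=\sigma_ly$ we have, as $l\to\infty$,
\[
N(z)\to\infty,\qquad
\frac{\#P_\tau(z)}{N(z)}\to\frac{g_\tau}f,\qquad
\frac{M(a',v_l(z))}{N(z)}\to\infty .
\]
For the last limit, apply the lemma to $D=eX_{a'}$ with $e\in T_\tau$. This set has infinite measure, because $a'\in H$ and $\nu$ is locally infinite. It follows that $j(z)/N(z)$ tends to the finite number $\min_\tau g_\tau/(fh_\tau)$. By \eqref{eq:h} this is at least $1/((1+\delta)q)$, which exceeds $(1-\delta)/q$. So $\sigma_ly$ is good for all large $l$.

By \eqref{eq:count} and dominated convergence, the integral of $N$ over the good part of $X^l$ tends to $f$. Fix $l$ for which it exceeds $(1-\delta)f$.

\smallskip\noindent
\emph{Step 4: looking only finitely far ahead.} Since $F$ is compact, the family $(P_\tau(z))_\tau$ takes finitely many values. For good $z$ it determines $N(z)$, $j(z)$ and $v_l(z)$. The good set has finite measure, since $N\ge1$ there. By inner regularity, there are finitely many disjoint nonempty compact sets $Z_i$ of good paths such that these data have constant values $P^i_\tau$, $N_i$, $j_i$, $b_i$ on $Z_i$, and
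\begin{equation}\label{eq:mass}
\sum_iN_i\,\nu(Z_i)>(1-\delta)f .
\end{equation}
For all large $n'>l$, paths from different $Z_i$ have different segments from time $l$ to time $n'$. Take any such $n'$.

\smallskip\noindent
\emph{Step 5: the permutation.} By \eqref{eq:good} we can choose $J_i\subseteq\E(a',b_i)$ with $\#J_i=j_i$. Fix $i$. The sets $T_\tau J_i\subseteq\E(a_\tau,b_i)$ are pairwise disjoint, and so are the sets $P^i_\tau\subseteq\E(a_\tau,b_i)$. Moreover
\[
\#(T_\tau J_i)=h_\tau j_i\le\#P^i_\tau .
\]
Hence there is a permutation $\pi_i$ of the finite set of paths from time $n$ to $b_i$ which preserves initial vertices and satisfies $\pi_i(P^i_\tau)\supseteq T_\tau J_i$ for every $\tau$.

Write a path from time $n$ to time $n'$ as $ps$, with the break at time $l$. If $s$ is the beginning of a path in $Z_i$, set $\pi(ps)=\pi_i(p)s$. If there is no such $i$, set $\pi(ps)=ps$. By Step 4 this is a well-defined permutation. It has finite support and preserves both endpoints.

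Let $F'=\bigcup_iJ_iZ_i$, a compact subset of $X_{a'}$. A point of $LF'$ has the form $uerz$ with $u\in\tau$, $e\in T_\tau$, $r\in J_i$ and $z\in Z_i$. Here $er=\pi_i(p)$ for some $p\in P_\tau(z)$. Then $pz\in G_\tau$, so $upz\in F$, and $\pi(upz)=uerz$. Thus $LF'\subseteq\pi(F)$. By \eqref{eq:good} and \eqref{eq:mass},
\[
q\,\nu(F')=q\sum_ij_i\,\nu(Z_i)\ge(1-\delta)\sum_iN_i\,\nu(Z_i)>(1-\delta)^2f>(1-\ep)f .
\]
Replacing $F'$ by a compact subset gives the equality in \eqref{eq:step}.

\smallskip\noindent
\emph{The atomic case.} Let $F=\{z\}$. Take any $a'\in H$ with $a'\ge v_{n+1}(z)$. By (G1), $a'\le v_{n'}(z)$ for all large $n'$. Let $\pi$ exchange the segment of $z$ from time $n$ to time $n'$ with a path through $a'$ having the same endpoints. Splitting $\pi(z)$ at $a'$ gives $L$ and $F'$.
\end{proof}

\subsection{The odometer theorem}
\begin{theo}\label{t:odometer}
Let $\nu$ be a nonatomic, locally infinite ergodic measure. Let $K\subseteq X$ be a Borel set and let $0<t<\nu(K)$. Then there are a relabeling $\Phi$ and a dyadic odometer $S$ in a gathering of $\B$ such that
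\[
\Phi^{-1}(X_S)\subseteq K\qquad\text{and}\qquad\Phi_*\nu=t\,\nu_S .
\]
\end{theo}
\begin{proof}
Choose a compact set $F_0\subseteq K$ with $t<\nu(F_0)<\infty$. Choose $\ep_k\in(0,1)$ with $\nu(F_0)\prod_k(1-\ep_k)=t$. Put $a_0=o$, $m_0=0$ and $n_0=1$.

At stage $k$, apply Lemma \ref{l:step} to $a_k,F_k,n_k,\ep_k$, taking $q=q_k\ge2$ to be a power of two. We obtain a vertex $a_{k+1}$ at a time $m_{k+1}$, and a time $n_{k+1}$, with
\[
m_k<n_k<m_{k+1}<n_{k+1}.
\]
We also obtain a permutation $\pi_k$ of the paths from time $n_k$ to time $n_{k+1}$, a set $S_k\subseteq\E(a_k,a_{k+1})$ with $q_k$ elements, and a compact set $F_{k+1}\subseteq X_{a_{k+1}}$. They satisfy
\[
S_kF_{k+1}\subseteq\pi_k(F_k),\qquad q_k\,\nu(F_{k+1})=(1-\ep_k)\,\nu(F_k).
\]
The sets $S_k$ form a dyadic odometer $S$. Let $\Phi$ be the relabeling with cuts $0,n_0,n_1,\dots$ given by all the $\pi_k$, and by the identity before time $n_0$. Put $\Phi_k=\pi_{k-1}\cdots\pi_0$ and
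\[
C_k=\Phi_k^{-1}(S_0\cdots S_{k-1}F_k),\qquad C=\bigcap_kC_k .
\]
Since $\pi_k$ acts after time $m_k$, the compact sets $C_k$ decrease, starting from $C_0=F_0$. Since $\Phi_k\in\FC$ preserves $\nu$,
\[
\nu(C_k)=q_0\cdots q_{k-1}\,\nu(F_k)=\nu(F_0)\prod_{i<k}(1-\ep_i).
\]
Hence $\nu(C)=t$.

We claim that $\Phi(C)=X_S$. If $x\in C$, then $\Phi x$ agrees with $\Phi_kx$ up to time $n_k>m_k$. So it begins with an element of $S_0\cdots S_{k-1}$ for every $k$, and lies in $X_S$. Conversely, let $z\in X_S$. Let $z^k$ follow $z$ up to time $m_k$ and then follow any path in $F_k$. The point $\Phi_k^{-1}z^k$ lies in $C_k$, and agrees with $\Phi^{-1}z$ up to time $n_{k-1}<m_k$. The $C_k$ are closed and decreasing, so $\Phi^{-1}z\in C$. This proves the claim.

Thus $\Phi_*\nu(X_S)=t$, and we conclude by Lemma \ref{l:relabel} and \eqref{eq:recognize}.
\end{proof}

The freedom in the choice of $q$, $a'$ and $n'$ lets us carry out this construction for two measures at once.

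\begin{theo}\label{t:homog}
Let $\nu,\nu'$ be locally infinite ergodic measures with $H(\nu)=H(\nu')$ and $\alpha(\nu)=\alpha(\nu')$. Then $\nu'=\Theta_*\nu$, where $\Theta$ is a product of two relabelings.
\end{theo}
\begin{proof}
In the nonatomic case, choose compact sets with $\nu(F_0)=\nu'(F_0')=1$, and put $\ep_k=2^{-k-1}$. In the atomic case, let $F_0,F_0'$ be atoms of $\nu,\nu'$, and put $\ep_k=0$ and $q_k=1$.

Run the preceding construction for both measures. At each stage Lemma \ref{l:step} allows a common choice of $q_k$, then of $a_{k+1}$, then of $n_{k+1}$. We get relabelings $\Phi,\Phi'$ with the same cuts $0,n_0,n_1,\dots$, and odometers $S,S'$ on the same vertices $a_k$ with $\#S_k=\#S_k'$. They satisfy
\[
\Phi_*\nu=t\,\nu_S,\qquad\Phi'_*\nu'=t\,\nu_{S'}
\]
with the same $t>0$.

Let $\psi_k$ be a permutation of $\E(a_k,a_{k+1})$ taking $S_k$ to $S_k'$, extended by the identity to the other paths from time $m_k$ to time $m_{k+1}$. These define a relabeling $\Psi$ with $\Psi(X_S)=X_{S'}$. By \eqref{eq:recognize}, $\Psi_*\nu_S=\nu_{S'}$. So $\Theta=(\Phi')^{-1}\Psi\Phi$ carries $\nu$ to $\nu'$.

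To reduce three relabelings to two, write $\Psi=\Psi_{\rm odd}\Psi_{\rm even}$ according to the parity of $k$. Put $n_{-1}=0$. The map $\psi_k$ acts between times $n_{k-1}$ and $n_{k+1}$. Hence $\Psi_{\rm even}\Phi$ is a relabeling with cuts $0,n_1,n_3,\dots$, and $(\Phi')^{-1}\Psi_{\rm odd}$ is a relabeling with cuts $0,n_0,n_2,\dots$. Their product is $\Theta$.
\end{proof}

\section{The classification of ergodic measures}

\subsection{The general case}
We call two ergodic measures \emph{related} if a finite product of relabelings carries one to the other.

\begin{theo}[Measure classification for arbitrary Bratteli diagrams]\label{t:main}
Let $\B$ be a Bratteli diagram with finite or countable alphabets.
\begin{enumerate}
\item[(i)] The $\sigma$-finite ergodic invariant measures on $X$ are exactly the measures
\[
\nu=t\,\Phi_*\nu_S,
\]
where $t>0$, $\Phi$ is a relabeling, and $S$ is a strictly ergodic subdiagram of a gathering. Here $\w^\nu=t\,\iota(\w^S)$. Thus $\nu$ is finite iff $\w^S$ is distinguished, and is locally infinite iff $\iota(\w^S)$ takes only the values $0$ and $\infty$.
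\item[(ii)] If $\nu$ is not locally infinite, we can take $\Phi$ to be the identity and $S$ a vertex subdiagram of $\B$. If $\nu$ is locally infinite, we can take $S$ to be an odometer: a dyadic one if $\nu$ is nonatomic, and a single path otherwise.
\item[(iii)] Ergodic measures $\nu,\nu'$ are related iff $\w^\nu=\w^{\nu'}$ and $\alpha(\nu)=\alpha(\nu')$. In that case two relabelings suffice, and $\nu=\nu'$ unless the measures are locally infinite.
\item[(iv)] The map $\nu\mapsto(H(\nu),\alpha(\nu))$ induces a bijection from the classes of related locally infinite ergodic measures onto the pairs $(H,\alpha)$ with $H$ admissible and $0\le\alpha<\infty$.
\end{enumerate}
\end{theo}
\begin{proof}
By Lemmas \ref{l:tower} and \ref{l:relabel} and by \eqref{eq:iota}, each measure $t\,\Phi_*\nu_S$ is ergodic with the stated eigenvector sequence. Part (ii) follows from Theorems \ref{t:open} and \ref{t:odometer}, since the inverse of a relabeling is a relabeling and an atomic measure is the tower over one of its atoms. This also completes (i).

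Part (iii) combines Lemma \ref{l:relabel}, Theorem \ref{t:open}(i) and Theorem \ref{t:homog}. It shows that the map in (iv) is well defined and injective. Lemma \ref{l:admissible} gives its range: take $\#S_k=2$ for $\alpha=0$, and take $\alpha\,\nu_S$ with $\#S_k=1$ for $\alpha>0$.
\end{proof}

A relabeling need not respect a given order on $\B$. So (iii) gives orbit equivalences of the measured adic transformations, and makes no claim that they are isomorphic.

\begin{cor}[Primitive diagrams]\label{c:primitive}
Let $\B$ be primitive with finite alphabets. Then any two infinite nonatomic ergodic measures differ by a product of two relabelings.
\end{cor}
\begin{proof}
If $\w^\nu(o)=\infty$, then by \eqref{eq:eigen} each alphabet has a vertex where $\w^\nu=\infty$. By primitivity and \eqref{eq:eigen}, $\w^\nu\equiv\infty$. Apply Theorem \ref{t:main}(iii).
\end{proof}

This includes the statement about the Integer Cantor Set in the Introduction. It also applies to $\nu$ and $t\nu$, for any $t>0$.

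\begin{cor}[Counting in finite rank]
Suppose that $d=\liminf_n\#\A_n<\infty$. Up to scalars, there are at most $d$ ergodic measures which are not locally infinite. The nonatomic locally infinite ergodic measures fall into at most $d$ classes of related measures.
\end{cor}
\begin{proof}
Let $x,x'$ be generic for $\nu,\nu'$, and suppose that they share infinitely many vertices. By (G1), $H(\nu)=H(\nu')$. If neither measure is locally infinite, then both eigenvector sequences are positive and finite at every sufficiently late shared vertex. By (G3) they are then proportional, and so are the measures, by Theorem \ref{t:open}(i). Among any $d+1$ paths, two share infinitely many vertices. Both bounds follow, the second by Theorem \ref{t:main}(iv).
\end{proof}

The first bound is known, cf.\ \cite[Corollary 5.7]{FT}. Both are attained by $d$ disjoint copies of the dyadic odometer joined at the root.

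\subsection{When two towers coincide}
For measures which are not locally infinite, two descriptions in Theorem \ref{t:main}(i) give the same measure iff the sequences $t\,\iota(\w^S)$ agree. For atomic measures one compares tail classes and atom masses. We now treat the remaining case.

Call $C=\Phi(X_S)$ a \emph{relabeled odometer} if $\Phi$ is a relabeling and $S$ is an odometer. By Lemmas \ref{l:tower} and \ref{l:relabel} it has a unique invariant probability measure $\mu_C$, whose tower is $\nu_C=\Phi_*\nu_S$. For a closed set $D\subseteq C$, the number $\mu_C(D)$ is found by counting. It is the limit of the proportion of words in $S_0\cdots S_{k-1}$ which begin a point of $\Phi^{-1}(D)$.

\begin{prop}
Let $C,C'$ be relabeled odometers with nonatomic, locally infinite towers. Then $\nu_C$ and $\nu_{C'}$ are proportional iff there are a relabeled odometer $D\subseteq C$ and $\gamma\in\FC$ such that
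\[
\gamma D\subseteq C',\qquad\mu_C(D)>0,\qquad\mu_{C'}(\gamma D)>0 .
\]
\end{prop}
\begin{proof}
If $D$ exists, then both towers are positive and finite on $D$, so both are multiples of $\nu_D$. If the towers are proportional, then by ergodicity $K=C\cap\gamma^{-1}C'$ has positive measure for some $\gamma\in\FC$. Theorem \ref{t:odometer} provides $D\subseteq K$.
\end{proof}

\subsection{Examples}\label{ss:examples}
In the first two examples, $\B$ is any diagram which has a locally infinite ergodic measure. We fix an admissible set $H$, and vertices $a_k\in\A_{m_k}$ as in \eqref{eq:spine}.

\begin{exam}[A measure which is positive and finite on no subdiagram]\label{e:nosub}
Let $S$ be an odometer on the vertices $a_k$ with $S_k=\{e_k^0,e_k^1\}$. Write $\xi_k(x)=0$ or $1$ when the segment of $x$ from time $m_k$ to time $m_{k+1}$ is $e_k^0$ or $e_k^1$, respectively. Put
\[
K=\{x\in X_S:\ \xi_{2i}(x)=\xi_i(x)\text{ for every odd }i\}.
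\]
Let $\mu$ be the probability measure on $K$ for which the $\xi_k$ with $k\not\equiv2\pmod4$ are independent fair coins. It is Haar measure on a closed subgroup of $(\mathbb Z/2\mathbb Z)^\N$. Tail-equivalent points of $K$ differ by a finitely supported element of this subgroup, so $\mu$ is invariant. It is nonatomic, and is ergodic by Kolmogorov's zero--one law. Let $\nu$ be its tower. Then $H(\nu)=H$.

We claim that \emph{the path space $Y$ of any subdiagram of any gathering has $\nu(Y)\in\{0,\infty\}$.} In particular $\nu$ is locally infinite, since cylinders are such path spaces.

Suppose that $\nu(Y)<\infty$. The sets
\[
D_j=\{x\in X:\ \sigma_{m_j}x\in\sigma_{m_j}K\}
\]
have finite measure, at most $M(o,a_j)$, and their union is conull. So it suffices to fix $D=D_j$ and show that $\nu(Y\cap D)=0$.

Let $l$ be a gathering time of $Y$, with $m_k\le l<m_{k+1}$ and $k\ge2j$. Let $I$ be the set of odd $i$ with $k/2<i<k$. For $i\in I$, the coordinate $\xi_i$ is read before time $l$, and $\xi_{2i}$ is read after it. For $\eta\in\{0,1\}^I$ put
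\[
D^\eta=\{x\in D:\ \xi_i(x)=\xi_{2i}(x)=\eta_i\text{ for all }i\in I\}.
\]
These sets partition $D$ and are carried onto one another by elements of $\FC$. Hence $\nu(D^\eta)=2^{-\#I}\nu(D)$.

For $b\in\A_l$, the paths of $Y$ through $b$ form a product $Y_b=PZ$, with $P\subseteq\E(o,b)$ and $Z\subseteq X_b$. Define $P^\eta\subseteq P$ by the conditions $\xi_i=\eta_i$, and $Z^\eta\subseteq Z$ by the conditions $\xi_{2i}=\eta_i$, for $i\in I$. The $P^\eta$ are pairwise disjoint, as are the $Z^\eta$. The number $\nu(Y_b\cap D^\eta)$ is bounded both by $\#P^\eta\cdot\nu(Z^\eta)$ and by $2^{-\#I}\nu(D)$, hence by their geometric mean. The Cauchy--Schwarz inequality gives
\[
\nu(Y_b\cap D)\le\bigl(2^{-\#I}\nu(D)\bigr)^{1/2}\sum_\eta\bigl(\#P^\eta\cdot\nu(Z^\eta)\bigr)^{1/2}
\le\bigl(2^{-\#I}\nu(D)\,\nu(Y)\bigr)^{1/2}.
\]
Paths in $D$ visit at most two vertices at time $l$, namely those of $e_k^0$ and $e_k^1$. So $\nu(Y\cap D)$ is at most twice this bound. Since $\#I\to\infty$ as $l\to\infty$, the claim follows.
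\end{exam}

\begin{exam}[No countable invariants for the measures themselves]\label{e:turb}
Choose sets $S_k^0,S_k^1\subseteq\E(a_k,a_{k+1})$ with $k+2$ elements each and with $k+1$ elements in common. For $\beta\in\{0,1\}^\N$, let $\nu_\beta$ be the tower over the odometer $\prod_kS_k^{\beta_k}$. By Lemma \ref{l:admissible} and Theorem \ref{t:homog}, these measures are all related. Write
\[
\beta\sim\beta'\quad\Longleftrightarrow\quad\sum_{k:\ \beta_k\ne\beta_k'}\frac1{k+2}<\infty .
\]
If $\beta\sim\beta'$, then the odometer $\prod_k(S_k^{\beta_k}\cap S_k^{\beta_k'})$ has the same positive mass $\prod_{\beta_k\ne\beta'_k}(1-\frac1{k+2})$ for both measures. So $\nu_\beta=\nu_{\beta'}$ by \eqref{eq:recognize}. If $\beta\not\sim\beta'$, then by the Borel--Cantelli lemma almost every path of the first odometer leaves the second infinitely often. So $\nu_\beta$ and $\nu_{\beta'}$ are mutually singular.

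The relation $\sim$ is the summable equivalence relation, usually denoted $E_2$. Its classes are meager. Hjorth's turbulence theorem applies to it, see \cite[Chapter 3]{Hj} and \cite[Chapter 13]{Ka}, and says the following. If a Borel map from $\{0,1\}^\N$ to the space of countable structures of a countable language sends equivalent points to isomorphic structures, then it sends a comeager set into one isomorphism class.

Hence no Borel assignment of countable structures is a complete invariant for the $\nu_\beta$ up to equality, or up to scalars. In particular, no sequence of finite objects taken up to eventual equality can serve as one. This is why Theorem \ref{t:main}(iii) is stated modulo relabelings.
\end{exam}

\begin{exam}[One relabeling is not enough]
Let $\B$ be the dyadic odometer, so that $X=\{0,1\}^\N$. Let $K$ be the set of sequences which vanish off the multiples of $2$, and $K'$ the set of those which vanish off the multiples of $3$. These are odometers, and their towers $\nu,\nu'$ are related by Corollary \ref{c:primitive}.

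Suppose that $\nu'=\Phi_*\nu$ for a single relabeling $\Phi$. Then $\nu'(\Phi K)=\nu'(K')=1$. For $x\in K$ and any cut $l$ of $\Phi$,
\[
N(\Phi K,\sigma_l\Phi x)=N(K,\sigma_lx)=2^{\lceil l/2\rceil},
\qquad N(K',\sigma_l\Phi x)\le2^{\lceil l/3\rceil}.
\]
This contradicts Lemma \ref{l:ratio} for $\nu'$. So the number two in Theorem \ref{t:main}(iii) is optimal.
\end{exam}

\end{document}
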